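\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\cor}{\operatorname{cor}}

\begin{document}

\title{A Short Proof That First Hitting Probability Curves of Fair-Dice-Like Systems Cross Only Once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take two elements of refinements of the basic Markov partition of a fair-dice-like dynamical system. Bolding and Bunimovich proved that their first hitting probability curves either coincide or cross exactly once, in a direction determined by the autocorrelations of the coding words. We give a short elementary proof of this theorem for all alphabets and all word lengths. For words of equal length, one linear operator with nonnegative coefficients separates the first return counts of the two words, and this prevents a second crossing. The operator works only after a short initial period, and a factorization of generating functions shows that no crossing occurs in that period.
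\end{abstract}

\section{Introduction}

The subject of this paper comes from the theory of open dynamical systems, where an orbit is followed until it falls into a hole in the phase space. Bunimovich and Yurchenko \cite{BY} asked how the escape depends on the position of the hole. They found that for some strongly chaotic maps the survival probabilities of two holes can be compared at every moment of time. The comparison was extended in \cite{B} to fair-dice-like (FDL) systems, whose symbolic dynamics is the throwing of a fair die. For these systems it is a question about strings avoiding a given word, and it has a long history in that form \cite{GO,M}. Recent treatments can be found in \cite{CMRW,RP}.

Bolding and Bunimovich \cite{BB} proved a finer result. They compared the probabilities of hitting two holes for the first time at a given moment, and showed that the difference changes sign only once. Thus one hole is preferred at short times and the other at all later times. Their proof, the only one known to us, has three stages for holes of equal measure. It excludes an early crossing, controls a window after the first crossing, and then continues by induction. Each stage splits into cases according to the overlaps of the coding words, and the first stage takes two appendices of estimates.

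Our proof keeps two ideas from \cite{BB}. One is to treat an initial interval separately. The other is to bound first return counts by combinations of earlier first hitting counts, as in \cite[Lemma 4.3]{BB}. The simplification comes from three changes.
\begin{itemize}
\item For nonconstant words of equal length, a single formula gives a combination that is an upper bound for one word and a lower bound for the other (Lemma \ref{sandwich}).
\item We follow the ratio of the two hitting counts instead of their difference. The second and third stages then become one induction of a few lines (Lemma \ref{ratio}).
\item The two appendices are replaced by one estimate for a product of generating functions (Lemma \ref{early}). The factorization behind it is also used by Riis and Paterson \cite{RP}, for survival probabilities.
\end{itemize}
The only result on words that we quote without proof is the periodicity theorem of Fine and Wilf.

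The paper is organized as follows. Section 2 states the theorems, and Section 3 collects the facts needed about a single word. Words of equal length are treated in Section 4 and words of different lengths in Section 5. Section 6 contains some remarks on the moment of crossing.

\section{Definitions and Main Results}

\begin{definition}[\cite{B}]
A uniformly hyperbolic map $T$ preserving a probability measure $\mu$ is an FDL-system if it has a Markov partition $\{C_1,\dots,C_q\}$, $q\ge2$, such that
\[
\mu\big(C_{w_1}\cap T^{-1}C_{w_2}\cap\dots\cap T^{-k+1}C_{w_k}\big)=q^{-k}
\]
for every word $w=w_1\dots w_k$ in the letters $1,\dots,q$.
\end{definition}

We say that $w$ codes the set in this formula. Let $h(n)$ be the number of strings of length $n$ in which $w$ occurs at the end and nowhere else. The probability of hitting the set coded by $w$ for the first time at the moment $n\ge0$ is
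\[
P_w(n)=q^{-n-k}h(n+k).
\]
Since $w$ almost surely occurs in a sequence of fair throws, $\sum_{n\ge0}P_w(n)=1$.

Put $b_i=1$ if the prefix and the suffix of $w$ of length $i$ are equal, and $b_i=0$ otherwise. The autocorrelation $\cor(w)$ is the integer with binary digits $b_k\dots b_1$. A prime marks the objects attached to a second word $w'$. As $b_k=1$, the inequality $\cor(w)>\cor(w')$ forces $k\ge k'$.

The following statements are Theorems 2.1 and 2.2 of \cite{BB}.

\begin{theorem}\label{counts}
If $\cor(w)>\cor(w')$, then there is $N>k$ such that $h(n)\le h'(n)$ for $n<N$ and $h(n)>h'(n)$ for $n\ge N$.
\end{theorem}

\begin{theorem}\label{probs}
If $\cor(w)>\cor(w')$, then there is $N>k$ such that $P_w(n-k)\le P_{w'}(n-k)$ for $k\le n<N$ and $P_w(n-k)>P_{w'}(n-k)$ for $n\ge N$. If $k=k'$, then $N$ is the same as in Theorem \ref{counts}, and $N>2k$.
\end{theorem}

In Theorem \ref{probs} we measure $N$ by string length, as is done in the reformulation of that theorem in \cite[Section 4]{BB}. For $k=k'$ the bound $N>2k$ shows that the crossing comes after the moment $k$ in either convention. For $k>k'$ the shift is necessary: if $q=2$, $w=01$ and $w'=0$, then $P_w(2)=3/16>1/8=P_{w'}(2)$. Words with equal autocorrelations have identical curves, by (\ref{gf}) below.

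\section{Some Results on Pattern Avoidance}

Fix $w$. Let $B=\{i:1\le i<k,\ b_i=1\}$, let $s=\max B$ (or $s=0$ if $B$ is empty), and let $p=k-s$. Then $\Pi=\{k-i:i\in B\}$ is the set of periods of $w$ smaller than $k$, and $p$ is the least period. A sum of two periods is again a period. Let $F$ be the set of elements of $\Pi$ that are not sums of two elements of $\Pi$, and put $c(z)=1+\sum_{t\in\Pi}z^t$.

Call a string $y$ \emph{free} if $w$ occurs in $yw$ only at the end. Call a nonempty string $x$ a \emph{return word} if $w$ occurs in $xw$ at the beginning, at the end, and nowhere else. Let $g(n)=h(n+k)$ and $R(n)$ count the free words and the return words of length $n$. Thus $g(0)=1$ and $R(0)=0$. These sequences vanish for $n<0$. We write $G$ for the generating function of $g$, and otherwise use the same letter for a sequence and its generating function.

For $1\le t\le k$ the only possible return word of length $t$ is $w_1\dots w_t$. If $t<k$, the string $w_1\dots w_tw$ begins with $w$ exactly when $t\in\Pi$. Its interior occurrences of $w$ then correspond to the ways of writing $t$ as a sum of two periods. Hence $R(t)=\mathbf 1_F(t)$ for $t<k$. By locating the last but one occurrence, we also see that
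\begin{equation}\label{dec}
\text{each element of $\Pi$ is uniquely $t+t'$ with $t\in F$ and $t'\in\Pi\cup\{0\}$.}
\end{equation}

The next lemma consists of standard renewal identities, for which see \cite{GO}, and a rearrangement of one of them.

\begin{lemma}
Put $J(n)=\sum_{i\in B}R(n+i)$. Then
\begin{align}
g(n)&=qg(n-1)-R(n) &&(n\ge1),\label{step}\\
g(n)&=R(n+k)+J(n) &&(n\ge0),\label{ren}\\
1/G(z)&=z^k+(1-qz)c(z).\label{gf}
\end{align}
Moreover, for $n\ge k-1$,
\begin{equation}\label{prim}
R(n+k)=g(n)-\sum_{t\in F}D_t(n),\qquad
D_t(n):=g(n-t)-\sum_{i\in B,\ i\le t}R(n-t+i)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Adding a letter in front of a free word gives a free word or a return word, and every nonempty word of either kind arises once. This is (\ref{step}).

Let $y$ be free of length $n$. The last but one occurrence of $w$ in $wyw$ is preceded by $t<k$ letters, so $t\in\Pi\cup\{0\}$. Deleting these letters leaves $xw$, where $x$ is a return word of length $n+k-t$. Each such pair $(t,x)$ comes from exactly one free $y$, which proves (\ref{ren}).

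By (\ref{dec}) in degrees below $k$ and by (\ref{ren}) in the other degrees, $cR=c-1+z^kG$. Substituting $1-R=(1-qz)G$, which is (\ref{step}), gives (\ref{gf}).

Finally, (\ref{dec}) with $t'=k-i$ gives
\[
J(n)=\sum_{t\in F}\ \sum_{i\in B\cup\{k\},\ i>t}R(n-t+i).
\]
The inner sum is nonnegative, and it equals $D_t(n)$ by (\ref{ren}) at $n-t$.
\end{proof}

Every return word is the letter $w_1$ followed by a free word, so $R(n)\le g(n-1)$. By (\ref{step}), $g$ is nondecreasing, and in particular $g(n)\ge1$ for $n\ge0$. We also have
\begin{equation}\label{triv}
R(n)\le1\quad(n\le k),\qquad R(n)\le g(n-k)\le q^{n-k}\quad(n\ge k).
\end{equation}

The following lower bound appears in \cite[Corollary 4.2]{BB}. We prove it by counting letters.

\begin{lemma}\label{insert}
$R(n)\ge(q-1)g(n-k-1)$ for all $n$.
\end{lemma}

\begin{proof}
Let $y$ be free. It suffices to show that $w\alpha y$ fails to be a return word for at most one letter $\alpha$. A failure means that an occurrence of $w$ in $w\alpha yw$ covers $\alpha$. In that case $w=u\alpha x$, where $u$ is a suffix of $w$ and $x$ is a prefix of $yw$.

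Suppose that also $w=\tilde u\beta\tilde x$ in this way, with $\beta\ne\alpha$. Then $|u|\ne|\tilde u|$, say $|u|>|\tilde u|$. Hence $u=\tilde uv$ and $\tilde x=x\tilde v$ with $|v|=|\tilde v|$. Both $v$ and $\tilde v$ are suffixes of $w$, so they are equal. Thus $\tilde uv\alpha x=\tilde u\beta xv$. This is impossible, because the left side contains one more letter $\alpha$ than the right side.
\end{proof}

\begin{lemma}\label{fw}
Every $t\in F\setminus\{p\}$ satisfies $t\ge s+2$.
\end{lemma}

\begin{proof}
The theorem of Fine and Wilf \cite{FW} says that a word of length at least $p+t-\gcd(p,t)$ with periods $p$ and $t$ has period $\gcd(p,t)$. If $t\le s+1$, it applies to $w$. Since $p$ is the least period, $p$ divides $t$, and then $t\in F$ forces $t=p$.
\end{proof}

Suppose that a sequence $\varphi$ vanishes for $n<0$, and that $\varphi(0)=1$ and $\varphi(n)=q\varphi(n-1)-X(n)$ for $n\ge1$. Summing the increments of $\varphi$ gives, for $n,l\ge0$,
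\begin{equation}\label{sum}
\varphi(n)-(q-1)\sum_{t=1}^{l}\varphi(n-t)
=1+(q-1)\sum_{j<n-l}\varphi(j)-\sum_{j=1}^nX(j).
\end{equation}
We first use this for two growth estimates of the kind introduced by M{\aa}nsson \cite{M}.

\begin{lemma}\label{growth}
Let $k\ge2$. The inequality $g(n)\ge(q-1)\sum_{t=1}^lg(n-t)$ holds
\begin{enumerate}
\item[(a)] for $l=s$ and all $n$;
\item[(b)] for $l=k-1$ and $n\ge2k-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check that the right side of (\ref{sum}) is nonnegative for $\varphi=g$ and $X=R$.

(a) Lemma \ref{fw} gives $\sum_{j\le s}R(j)\le1$, and (\ref{triv}) gives $R(j)\le g(j-s-1)$ for $j>s$.

(b) By (\ref{ren}) the right side is at least $1-|F|+\sum_{j=0}^{n-k}J(j)$. Let $t\in F\setminus\{p\}$. Then $p<t<k$, so $s\ge2$ and $0\le t-s\le k-3\le n-k$. Also $J(t-s)\ge R(t)=1$. Hence the sum is at least $|F|-1$.
\end{proof}

\section{Proof of Theorems \ref{counts} and \ref{probs} for the Case $k=k'$}

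Here the two theorems concern the sign of the same sequence $\Delta=g-g'$. Let $r$ be the largest index with $b_r\ne b'_r$, and put $m=k-r$. Then $b_r=1$, so $1\le r\le s$ and $p\le m$. The sets $\Pi$ and $\Pi'$ agree below $m$, and $m\in\Pi\setminus\Pi'$. Consequently
\begin{equation}\label{agree}
F\text{ and }F'\text{ agree below }m,\qquad m\in F\setminus F'.
\end{equation}
By (\ref{step}), $\Delta(n)=0$ for $n<m$ and $\Delta(m)=-1$. For $m<n\le k$ induction gives $\Delta(n)\le q\Delta(n-1)+1\le-1$. On the other hand $\sum_nq^{-n}\Delta(n)=0$. So there is a first $n_*$ with $\Delta(n_*)>0$, and $n_*>k$. We take $N=n_*+k$, and must show that $\Delta$ stays positive after $n_*$.

\begin{lemma}\label{ratio}
Let $L\varphi(n)=\sum_{t\ge0}\ell_t\varphi(n-t)$ with all $\ell_t\ge0$. Suppose that
\begin{equation}\label{sep}
R(n+k)\le Lg(n)\qquad\text{and}\qquad Lg'(n)\le R'(n+k)
\end{equation}
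whenever $n+k>n_*$. Then $g(n)/g'(n)$ is nondecreasing for $n\ge n_*$. In particular $\Delta(n)>0$ for $n\ge n_*$.
\end{lemma}

\begin{proof}
Let $n>n_*$, and suppose that $\kappa=g(n-1)/g'(n-1)$ is the largest of the ratios $g(j)/g'(j)$, $0\le j<n$. This is true for $n=n_*+1$. Then
\[
R(n)\le Lg(n-k)\le\kappa Lg'(n-k)\le\kappa R'(n).
\]
Now (\ref{step}) gives $g(n)\ge\kappa g'(n)$, and the induction continues.
\end{proof}

If $p=1$, then $w$ repeats a single letter. A return word longer than $k$ consists of $w$, a different letter, and a free word. Together with Lemma \ref{insert} for $w'$, this gives (\ref{sep}) with $L\varphi(n)=(q-1)\varphi(n-1)$, and we are done. \emph{For the rest of the section assume $p\ge2$}, so that $k\ge3$ and $m\ge2$.

Before defining $L$ we indicate where it comes from. By (\ref{prim}), the ratio $R(n+k)/g(n)$ is roughly $1-\sum_{t\in F}q^{-t}$, a number whose digits in base $q$ are $q-1-\mathbf 1_F(t)$. By (\ref{agree}), the first $m$ digits for $w'$ form a number lying between the values for the two words. These digits, with a small correction, are the coefficients of $L$. For example, if $q=2$, $w=01010$ and $w'=00100$, then $L\varphi(n)=\varphi(n-1)+\varphi(n-2)$, and at $n=7$ the inequalities (\ref{sep}) read $66\le68$ and $74\le80$.

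\begin{lemma}\label{sandwich}
Put $\varepsilon_t=q-1-\mathbf 1_{F'}(t)\ge0$ and $\Theta=\{i\in B:r<i\le p\}$, and define
\[
L\varphi(n)=\sum_{t=1}^m\varepsilon_t\varphi(n-t)+\sum_{i\in\Theta}\varphi(n-p+i-k-1).
\]
Then (\ref{sep}) holds for $n\ge\max(2k-3,\,2k-1-r)$.
\end{lemma}

\begin{proof}
We begin with $w'$. If $\Theta$ is nonempty, then $s>r$, so $p=p'\in F'$ and $\Theta\subset B'$. In any case, therefore, (\ref{prim}) gives
\[
R'(n+k)\ge g'(n)-\sum_{t\in F'}g'(n-t)+\sum_{i\in\Theta}R'(n-p+i).
\]
Apply Lemma \ref{growth}(b) to $g'(n)$ and Lemma \ref{insert} to the last sum. Dropping the nonnegative terms $\varepsilon_tg'(n-t)$ with $t>m$, we get $R'(n+k)\ge Lg'(n)$.

For $w$, discard the terms with $t>m$ in (\ref{prim}), and use $D_t(n)\ge g(n-t)-J(n-t)$ for $p<t\le m$. Also substitute
\[
g(n)=(q-1)\sum_{t=1}^mg(n-t)+g(n-m)-\sum_{t=0}^{m-1}R(n-t),
\]
which is the sum of $m$ instances of (\ref{step}). Since $p\le m$, the last sum contains $R(n-p+i)$ for every $1\le i\le p$, and the terms with $i\in B$ cancel those in $D_p(n)$. In view of (\ref{agree}) we obtain
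\begin{equation}\label{upper}
R(n+k)\le\sum_{t=1}^m\varepsilon_tg(n-t)
-\sum_{\substack{1\le i\le p\\ i\notin B}}R(n-p+i)
+\sum_{\substack{t\in F\\ p<t\le m}}J(n-t).
\end{equation}
Fix $t$ in the last sum and put $i=k+2-t$. Then $r<i\le p$ by Lemma \ref{fw}. Since $n-t\ge k-1$, the bound (\ref{triv}) and Lemma \ref{growth}(a) give
\[
J(n-t)\le\sum_{j=1}^sg(n-t+j-k)\le g(n-t+s+1-k)=g(n-p+i-k-1).
\]
If $i\in B$, this is a term of the sum over $\Theta$ in $Lg(n)$. If $i\notin B$, it is at most $R(n-p+i)$ by Lemma \ref{insert}, and it is absorbed by the middle sum in (\ref{upper}). Different $t$ give different $i$, so $R(n+k)\le Lg(n)$.
\end{proof}

It remains to see that the first crossing is late enough for Lemma \ref{sandwich} to apply.

\begin{lemma}\label{early}
$\Delta(n)\le0$ for $n\le3k-5$. If $r=1$, the same holds for $n\le3k-4$.
\end{lemma}

\begin{proof}
Put $W=(1-qz)GG'$, a series with integer coefficients. By (\ref{gf}) and (\ref{step}),
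\[
-\Delta=(c-c')W,\qquad (1-qz)W=(1-R)(1-R')=1-X,
\]
where $X=R+R'-RR'$. Coefficientwise, $X\le S:=R+R'$.

We first bound $W$ from below. We have $p'\ge p\ge2$, and $p'=2$ would give $F=F'=\{2\}$ by Lemma \ref{fw}, contrary to (\ref{agree}). So $p'\ge3$. By the same lemma, either $F=\{2\}$ or all elements of $F$ are at least $3$. Likewise, the elements of $F'$ below $k-1$ are either all at least $4$ or reduce to the single element $3$. Therefore
\[
\sum_{t\in F}q^{-t}\le\frac14,\qquad \sum_{t\in F',\ t<k-1}q^{-t}\le\frac18 .
\]
What remains of $\sum_jS(j)q^{-j}$ is at most $2^{1-k}$ for each $j\ge k-1$, by (\ref{triv}). Hence for $n\ge0$
\begin{equation}\label{theta}
q^{-n}W(n)=1-\sum_{j=1}^nX(j)q^{-j}\ \ge\ \theta(n):=\frac58-2^{1-k}\max(0,n-k+2).
\end{equation}
The function $\theta$ is nonincreasing, and for every $k\ge3$
\begin{equation}\label{num}
\theta(3k-6)\ge\frac18,\qquad\theta(2k-5)\ge\frac12 .
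\end{equation}
In particular $W(n)\ge1$ for $0\le n\le3k-6$. If $r=1$, then $-\Delta=z^mW$ with $m\ge2$, and the lemma follows.

Let $r\ge2$. We already know that $\Delta(n)\le0$ for $n\le k$, so consider $\Delta(n+m)$ with $k\le n+m\le3k-5$. Let $\nu$ be the number of integers strictly between $m$ and $p'$. The polynomial $c-c'$ begins with $z^m$ and has degree at most $m+r-1$. Its coefficients are at least $-1$, and they are nonnegative in degrees below $p'$. Using this, and then (\ref{sum}) with $l=r-1$, we find
\begin{align*}
-\Delta(n+m)&\ge\nu+W(n)-\sum_{t=1}^{r-1}W(n-t)
\ \ge\ \nu+1+\sum_{j=0}^{n-r}W(j)-\sum_{j=1}^nS(j)\\
&=\Big[\nu+2-\sum_{j=1}^rS(j)\Big]+\sum_{j=r+1}^n\big[W(j-r)-S(j)\big].
\end{align*}
We check that every bracket is nonnegative.

The sum in the first bracket counts the elements of $F$ and of $F'$ that do not exceed $r$. By Lemma \ref{fw}, apart from $p$ and $p'$ these can only be elements $t\in F'$ with $s'+2\le t\le r$. For such $t$ we have $m<k+1-t<p'$, so there are at most $\nu$ of them.

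If $r<j\le k$, then $1\le j-r\le k-2$ and (\ref{theta}) gives $W(j-r)>1$. Thus $W(j-r)\ge2\ge S(j)$. If $k<j\le n$, then $j-r\le2k-5$, and
\[
W(j-r)\ge\tfrac12q^{j-r}=\tfrac12q^mq^{j-k}\ge2q^{j-k}\ge S(j).\qedhere
\]
\end{proof}

By Lemma \ref{early}, $n+k>n_*$ implies $n\ge2k-3$, and it implies $n\ge2k-2$ if $r=1$. So Lemma \ref{sandwich} supplies the hypothesis of Lemma \ref{ratio}. This proves both theorems for $k=k'$.

\section{Proof of Theorems \ref{counts} and \ref{probs} for the Case $k>k'$}

As in \cite[Section 5]{BB}, the two theorems can be treated together. Choose integers $d,e\ge0$ with $d+e=k-k'$, and put
\[
f(n)=q^eg'(n+d),\qquad\Delta(n)=g(n)-f(n)\qquad(n\in\mathbb Z).
\]
For $e=0$ we have $\Delta(n)=h(n+k)-h'(n+k)$. For $d=0$ we have $\Delta(n)=q^{n+k}(P_w(n)-P_{w'}(n))$.

Clearly $\Delta(n)\le0$ for $n\le0$, and $\Delta(-d)<0$. Also $\sum_nq^{-n}\Delta(n)=q^k-q^{d+e+k'}=0$. So there is a first $n_*$ with $\Delta(n_*)>0$, and $n_*\ge1$.

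Lemma \ref{insert} and the monotonicity of $g'$ give $q^eR'(n+d)\ge f(n-k)$, because $k\ge k'+1$. Hence, by (\ref{step}) and (\ref{triv}), for $n\ge1$
\[
\Delta(n)\ge q\Delta(n-1)-R(n)+f(n-k)\ge q\Delta(n-1)-\max\big(1,\Delta(n-k)\big).
\]
Suppose that the integer $\Delta(n-1)$ is positive and is at least as large as all earlier values, as it is for $n=n_*+1$. Then $\Delta(n)\ge(q-1)\Delta(n-1)\ge\Delta(n-1)$, so $\Delta(n)$ has the same property. Thus $\Delta(n)>0$ for all $n\ge n_*$, and both theorems hold with $N=n_*+k$. \qed

\section{Concluding Remarks}

For words of equal length, Lemma \ref{ratio} gives more than a single crossing: from the crossing on, the ratio $P_w(n)/P_{w'}(n)$ never decreases.

The argument also recovers the bounds on $N$ for equal lengths in \cite[Theorem 2.3]{BB}. The bound $N\ge3k-s$ follows from $N>2k$ if $p=1$ and from Lemma \ref{early} if $p\ge2$. For the other bound, note that the proof of Lemma \ref{early} gives $\Delta(n)\le0$ for all $n\le K$ whenever
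\[
\theta(K-m)>0\qquad\text{and}\qquad\theta(K-k)\ge2^{1-m}.
\]
If $s=s'$, then $m>p=p'\ge3$ and $k\ge5$. One may then take $K=3k-1$, which gives $N\ge4k$.

For any nonconstant $w$ with $k=k'\ge4$ one may also take $K=2k-2+2^{k-4}$, so the crossing is exponentially late. This agrees with the computations in \cite{BB}. The length of the interval before the crossing is the subject of \cite{HL}, and we claim no priority for this estimate.

\end{document}
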